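\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\Om}{\Omega}
\allowdisplaybreaks

\begin{document}
\title{Intrinsic Charm from the Heavy Quark Expansion:\\
$x$ Dependence, Asymmetry and Transversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The perturbative charm density of the proton is now known to three loops. Its
power-suppressed part, intrinsic charm, has been matched onto light-parton
operators only for the two lowest Mellin moments. We derive the complete
one-loop matching at order $1/m^2$ for all moments, and hence as a function of
$x$, in terms of twist-four correlators with explicit kernels. The
charm--anticharm asymmetry appears at the same order, and its lowest
non-vanishing local moment is given by two operators with the color structure
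$d^{abc}$. The heavy-quark transversity is suppressed by only one power of the
mass. Its second moment equals $\alpha_sM/(6\pi m)$ times the flavor-singlet
twist-three matrix element $d_2$, where $M$ is the nucleon mass.
\end{abstract}

\section{Summary of Results}

This section recalls what is known about intrinsic charm, fixes the notation,
and states the new results for the unpolarized density, the asymmetry and the
transversity. Derivations and checks follow in Section~\ref{sec:theory}.

\subsection{Intrinsic Charm}

The heavy flavor summary of DIS 2007 \cite{summary} reported the fits of
Pumplin, Lai and Tung \cite{PLT}, which limit the momentum fraction of intrinsic
charm to about $0.02$. The $x$ dependence had to be taken from light-cone
\cite{BHPS}, meson-cloud or sea-like models. The CT18 analysis has since lowered
the limit to about $0.013$, again with model shapes \cite{CT18}. With a flexible
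parametrization, NNPDF finds evidence for intrinsic charm and a hint of a
difference between $c$ and $\bar c$ \cite{NNPDF}.

At leading power the theory has advanced considerably. The two-loop massive
operator matrix elements \cite{twoloop} discussed in \cite{summary} have been
extended to three loops \cite{threeloop}, where they produce a small asymmetry
\cite{asym}.

Much less is known about the power corrections. Brodsky et al.\ identified their
$1/m^2$ scaling \cite{BCEGM}. The closest earlier work is that of Franz,
Polyakov and Goeke \cite{FPG}, who expanded the local currents and the
energy--momentum tensor, i.e.\ the unpolarized moments $N=1,2$ and the tensor
charge. Polyakov and Sieverding carried the currents to three loops and suggested
treating the other twist-two operators \cite{PS}. Hou et al.\ sketched how
twist-four correlators feed the charm density \cite{CT14}. To our knowledge the
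complete coefficients have not been given for any $N\ge3$, or for any
transversity moment beyond the first. We obtain them here for all $N$.

\subsection{Operators and Notation}

We use the metric $\eta=(-+++)$, the Dirac equation $(\slashed D+m)Q=0$, and
$\Om_{\mu\nu}=[D_\mu,D_\nu]=-ig_sF^a_{\mu\nu}t^a$. For a light-like vector $n$
let
\begin{equation}
\nabla=n\cd D,\qquad f_\mu=n^\nu\Om_{\nu\mu},\qquad
J_\nu=D^\mu\Om_{\mu\nu},\qquad \rho=D^\mu f_\mu=-n\cd J .
\end{equation}
The equation of motion turns $J$ into the light-quark color current: for
traceless $X$,
\begin{equation}\label{eom}
\tr(J_\nu X)=-2\pi\alpha_s\sum_q\bar q\gamma_\nu Xq .
\end{equation}
The unpolarized and transversity operators of twist two are generated by
\begin{equation}
O=\bar Q\slashed n\,e^{\nabla}Q,\qquad
O_\mu=\bar Q\,\tfrac12[\slashed n,\gamma_\mu]\,e^{\nabla}Q .
\end{equation}
The part of degree $N$ in $n$ gives the $N$th moment, and $\hat N$ denotes the
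operator that multiplies this part by $N$. With $\nu=n\cd P$ and
$Q(-x)=-\bar Q(x)$, the density is defined by
\begin{equation}\label{pdf}
\langle P|O|P\rangle=-2i\nu\int_{-1}^1dx\,e^{ix\nu}Q(x).
\end{equation}
The sign $\simeq$ means equality up to total derivatives, which vanish in
forward matrix elements.

The light fields lie on a closed contour that runs from a point $y$ to $y+n$ and
back. We write $X_i$ for the field $X$ at $y+u_in$ on the outgoing branch,
parallel transported to $y$. The symbol $\Tr$ is the color trace ordered along
this contour. Read from right to left, it contains first the outgoing fields with
increasing $u$ and then the returning fields with decreasing $u$. Factors under
$\Tr$ can therefore be written in any order.

A bare integral sign means that each $u_i$ runs over $[0,1]$, and
$\partial_i=\partial/\partial u_i$. Let $\Phi_\mu=\int f_{1\mu}$ and
$R=\int\rho_1$, and let $\bar\Phi_\mu$ and $\bar R$ be the same integrals with
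the field placed on the returning branch. We define
\begin{gather}
G_{ij}=\min(u_i,u_j)-u_iu_j,\qquad
B=\int G_{12}\,f_1\cd f_2+\int G_{11}\,\rho_1,\\
\Theta_\mu=\Phi_\mu-\bar\Phi_\mu,\qquad r_i=\rho_i+\Theta\cd f_i,\qquad
r_\Theta=R-\bar R+\Theta^2,
\end{gather}
and $\Om_i(a,b)=a^\mu b^\nu\Om_{i\,\mu\nu}$.

\subsection{The Unpolarized Density}

When the heavy quark is integrated out at one loop, the $\overline{\rm MS}$
operator becomes
\begin{equation}\label{main}
\boxed{\;O\simeq\frac{\ln(\mu^2/m^2)}{16\pi^2}
\Tr\big[4\hat NB-2\bar\Phi\cd\Phi\big]
+\frac{\Tr\big[\hat NT-2S\big]}{16\pi^2m^2}+{\cal O}(m^{-4})\;}
\end{equation}
The first term is the familiar gluon splitting. The second is intrinsic charm at
its leading power, with
\begin{align}
T={}&2B^2+4\int G_{13}G_{23}\,\big(r_3\,f_1\cd f_2-2r_1\,f_2\cd f_3\big)
\nonumber\\
&-8\int(G_{13}-G_{12})(\partial_3G_{23})\,\Om_3(f_1,f_2)\nonumber\\
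&+2\int\Big[G_{12}^2\,r_\Theta\,f_1\cd f_2
+2G_{12}(G_{12}-2G_{22})\,r_1\rho_2\Big]\nonumber\\
&+2\int(\partial_2G_{12})\Big[(1-2G_{12})\,\Om_2(\Theta,f_1)
+(1+2G_{12}-4G_{22})\,f_1\cd J_2\Big],\label{T}\\[1mm]
S={}&(\bar\Phi^2-\bar R)B
+\int(2u_1-1)\Big[\Om_2(f_1,\bar\Phi)+\bar\Phi\cd J_1\Big].\label{S}
\end{align}
These operators are gauge invariant. They contain at most four factors, each a
field strength or a light-quark current, and no further derivatives.

The $x$ dependence follows by Fourier transformation. For a fixed ordering, each
term has the form $\int d^lu\,k(u)\tr X_1\cdots X_l$ with a polynomial $k$. If
$p$ of its factors are $f$ or $\rho$, define the spin-averaged correlator $H$ by
\[
\langle P|\tr X_1\cdots X_l|P\rangle=(i\nu)^p\!\int[dx]\,
e^{i\nu\sum u_jx_j}H(x_1,\dots,x_l),
\]
where $[dx]=d^lx\,\delta(\sum x_j)$. By Eq.~(\ref{pdf}) the term contributes
\begin{equation}\label{xspace}
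-\frac{W\,(-\partial_x)^{p-1}}{32\pi^2m^2}
\int[dx]\,H\int d^lu\,k(u)\,\delta\Big(x-\sum u_jx_j\Big)
\end{equation}
to $Q(x)$, with $W=-x\partial_x$ for terms of $T$ and $W=-2$ for terms of $S$.
The terms with two factors reduce to an ordinary convolution. With $\bar z=1-z$,
\begin{equation}\label{conv}
(Q+\bar Q)(x)\supset\frac1{4\pi^2m^2}\int_x^1\frac{dz}{z}\,z\bar z
\Big[(1-3z\bar z)H_\rho\Big(\frac xz\Big)
-(1-z\bar z)H_J\Big(\frac xz\Big)\Big].
\end{equation}
Here $\nu^2\int_0^1dx\,x\cos(wx\nu)H_{\rho,J}(x)$ are the parts of
$\langle\tr\rho_1\rho_2\rangle$ and $\langle\tr f_1\cd(\nabla J)_2\rangle$ that
are even in $w=u_1-u_2$.

\subsection{The Charm--Anticharm Asymmetry}

The odd moments of Eq.~(\ref{main}) give $Q-\bar Q$. The first vanishes, as
flavor conservation requires. The next is the moment singled out in \cite{CT18}
as accessible to lattice QCD. With $F_{n\mu}=n^\lambda F_{\lambda\mu}$, its
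intrinsic part is
\begin{multline}\label{asymm}
\int_0^1dx\,x^2\,(Q-\bar Q)=-\frac{g_s^3\,d^{abc}}{1920\,\pi^2m^2\nu^3}\\
\times\langle P|\,8\,(\nabla F_{n\alpha})^aF^b_{n\beta}F^{c\,\alpha\beta}
+3\,F^a_{n\alpha}F_n^{b\,\alpha}(D^\beta F_{n\beta})^c\,|P\rangle .
\end{multline}
The one-loop vector current starts only at order $1/m^4$ \cite{FPG,PS}. The
asymmetry does not share this suppression: it has the same power of $m$ as the
intrinsic momentum fraction.

\subsection{Transversity}

For massless light quarks, chirality forbids a heavy-quark transversity $h_1^Q$
at leading power. The one-loop tensor charge starts at order $1/m^3$ \cite{FPG}.
The distribution itself, however, is of order $1/m$:
\begin{equation}\label{trans}
O_\mu\simeq\frac1{4\pi^2m}
\Tr\Big[\bar\Phi_\mu B+\int(2u_1-1)\,f_1^\alpha\,\Om_{2\,\alpha\mu}\Big]
+{\cal O}(m^{-3}).
\end{equation}
Its second moment requires no new hadronic input. Let
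$d_2^q=\int_0^1dx\,x^2(2g_1+3g_2)_{q+\bar q}$ be the twist-three moment of
polarized deep-inelastic scattering \cite{d2}, normalized so that
$g_1^q=\Delta q$. Neglecting light-quark masses, we find
\begin{equation}\label{d2rel}
\int_0^1dx\,x\,\big(h_1^Q+h_1^{\bar Q}\big)
=\frac{\alpha_s}{6\pi}\,\frac Mm\sum_q d_2^q .
\end{equation}

\subsection{Conclusions for the First Part}

Equations (\ref{main})--(\ref{xspace}) express the shape of intrinsic charm and
anticharm through correlators of the three-flavor theory. Equation (\ref{d2rel})
predicts one intrinsic charm moment from a measurable light-quark quantity.

The results have three limitations. They hold at $\mu\sim m$ and receive
corrections of higher order in $\alpha_s(m)$. The expansion in $1/m$ is
asymptotic and holds moment by moment, so it need not be uniform near $x=0$ or
$x=1$. Finally, we have not evaluated the twist-four correlators, and therefore
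give no new numerical limit on the momentum fraction.

\section{Theory}\label{sec:theory}

This section derives the results above. We first reduce the problem to heat
kernel coefficients on the light ray, then compute the one that is needed, and
finally take moments and check them.

We rely on the large-mass expansion \cite{LME}, by which a local heavy-quark
operator equals an asymptotic series of local light operators. At one loop this
series is the derivative expansion of the heavy-quark loop in a background gluon
field. All formulas are power series in $n$ with polynomial coefficients, so
identities derived for real Euclidean $n$ extend to light-like $n$.

\subsection{Reduction to the Light Ray}

The Euclidean propagator is $(m-\slashed D)\Delta$, where
$\Delta=(m^2-\slashed D^2)^{-1}$, $\slashed D^2=D^2+E$ and
$E=\frac12\gamma^\mu\gamma^\nu\Om_{\mu\nu}$. Let $\Sp X$ be the color and Dirac
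trace of $\langle y|X|y\rangle$. Then
\[
O=\Sp\big[\slashed n e^\nabla\slashed D\Delta\big],\qquad
O_\mu=-m\Sp\big[\tfrac12[\slashed n,\gamma_\mu]e^\nabla\Delta\big].
\]
We have $\Sp[D_\mu,X]=\partial_\mu\Sp X$ and $[\slashed D,\Delta]=0$. Moreover
$[e^\nabla,D_\mu]=\int_0^1du\,e^{u\nabla}f_\mu e^{(1-u)\nabla}
=\bar\Phi_\mu e^\nabla$, where the bar records that this factor stands to the
left of all others. Hence
\begin{equation}\label{anti}
O\simeq\tfrac12\Sp\big[\{\slashed ne^\nabla,\slashed D\}\Delta\big]
=\hat N\Sp\big[e^\nabla\Delta\big]
+\tfrac12\Sp\big[\slashed n\gamma^\mu\bar\Phi_\mu e^\nabla\Delta\big].
\end{equation}
No derivative transverse to the ray acts on $\Delta$ any more.

Next write $\Delta=\int_0^\infty ds\,e^{-sm^2}e^{s\slashed D^2}$ and insert the
Schwinger--DeWitt expansion \cite{SDW} in $d=4-2\epsilon$ dimensions,
\[
\langle y|e^\nabla e^{s\slashed D^2}|y\rangle
=(4\pi s)^{-d/2}e^{-n^2/4s}\sum_ks^ka_k .
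\]
For $n^2=0$ the Gaussian equals one. Define
$b_{k\mu}=-\frac18\tr_\gamma([\slashed n,\gamma_\mu]a_k)$. This projection maps
$E$ to $f_\mu$. Using $n\cd\bar\Phi=0$, we obtain to all orders in $1/m$
\begin{equation}\label{allorder}
\begin{pmatrix}O\\O_\mu\end{pmatrix}\simeq
\sum_k\frac{\Gamma(k-1+\epsilon)}{(4\pi)^{d/2}(m^2)^{k-1+\epsilon}}
\Tr\begin{pmatrix}\hat N\tr_\gamma a_k-2\bar\Phi\cd b_k\\
4m\,b_{k\mu}\end{pmatrix}.
\end{equation}

The $a_k$ follow from the worldline representation \cite{worldline}. It states
that $\sum s^ka_k$ is the average of the Wilson line, with $sE$ added to its
exponent, over paths $y+un+\xi(u)$. Here $\xi$ is Gaussian with
$\langle\xi_1^\mu\xi_2^\nu\rangle=2s\,\eta^{\mu\nu}G_{12}$. The line integral is
defined by the midpoint rule, so that
$\langle\xi^\mu(u)\dot\xi^\nu(u)\rangle=s\,\eta^{\mu\nu}(1-2u)$.

On the surface $y+un+t\xi(u)$, choose the gauge in which the potential vanishes
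in the $t$ direction and along the line $t=0$. Its $u$ component at $t=1$ is then
the $t$ integral of the field strength, which gives
\begin{gather}
\sum_ks^ka_k=\Big\langle{\rm P}\exp\int_0^1du\,
\big(V+s\,e^{\xi\cdot D}E\big)\Big\rangle,\label{wl}\\
V=\int_0^1dt\,e^{t\xi\cdot D}\big[\xi\cd f-t\,\Om(\xi,\dot\xi)\big].\nonumber
\end{gather}
The terms of first to third order in $\xi$ are
\begin{gather*}
V^{(1)}=\xi\cd f,\qquad
V^{(2)}=\tfrac12(\xi\cd D)\,\xi\cd f-\tfrac12\Om(\xi,\dot\xi),\\
V^{(3)}=\tfrac16(\xi\cd D)^2\,\xi\cd f-\tfrac13(\xi\cd D)\,\Om(\xi,\dot\xi).
\end{gather*}
Thus $a_0=1$, which does not contribute to Eq.~(\ref{allorder}), and
$a_1=B+\int E_1$. The latter gives the logarithm in Eq.~(\ref{main}), and nothing
in $O_\mu$ because $\Tr\Phi_\mu=0$. It remains to find $b_2$ and
$\tr_\gamma a_2$.

\subsection{Three Identities}

A dot on a field denotes $\nabla$, and $C_\mu=[f^\alpha,\Om_{\alpha\mu}]$. The
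Bianchi identity and $[D_\mu,D_\nu]X=[\Om_{\mu\nu},X]$ give
\begin{equation}\label{bianchi}
\begin{aligned}
\dot\Om_{\mu\nu}&=D_\mu f_\nu-D_\nu f_\mu,&
D^\alpha\dot\Om_{\alpha\mu}&=\dot J_\mu-C_\mu,\\
D^\alpha D_\mu f_\alpha&=D_\mu\rho-C_\mu,&
D^2f_\mu&=\dot J_\mu+D_\mu\rho-2C_\mu .
\end{aligned}
\end{equation}

Second, integration by parts in an ordered product produces contact terms. Let
$h$ be continuous and piecewise smooth with $h(0)=h(1)=0$. Splitting the integral
at $u_1=u_2$ gives
\begin{equation}\label{contact}
\int du_1\,h(u_1)\,\dot X_1Y_2=-\int du_1\,h'(u_1)\,X_1Y_2+h(u_2)\,[Y,X]_2 .
\end{equation}
In a longer product there is one such term for each other outgoing field.

Third, let $D_\mu$ act on a product $X$ by the Leibniz rule, including the fields
inside $\Phi$ and $\bar\Phi$. Then
\begin{equation}\label{transl}
\Tr\,(D_\mu+\Theta_\mu)X=\partial_\mu\Tr X\simeq0 .
\end{equation}
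To prove this, write $D=\partial+A$ in the gauge $n\cd A=0$. The transporters are
trivial and $f_\mu=\partial_uA_\mu$. By cyclicity, with $u_{l+1}=u_1$,
\[
(\partial_\mu-D_\mu)\tr X_1\cdots X_l=\sum_i\tr X_1\cdots X_i\,
\big(A_\mu(u_i)-A_\mu(u_{i+1})\big)\,X_{i+1}\cdots X_l .
\]
Each difference is the oriented integral of $f_\mu$ along the piece of contour
between two neighbors. The pieces cover the contour once, so their sum is the
insertion of $\Theta_\mu$.

\subsection{The Spin Term}

At order $s^2$, the terms of Eq.~(\ref{wl}) that contain $E$ are
\[
\tfrac12\int E_1E_2+B\int E_1+2\int G_{12}\,f_1\cd DE_2+\int G_{11}D^2E_1 .
\]
Dirac algebra gives $\tr_\gamma E_1E_2=-2\,\Om_1\cd\Om_2$, with both indices
contracted. It also shows that the projection defining $b$ maps
$\frac12\int E_1E_2$ to
$\int\operatorname{sgn}(u_1-u_2)f_1^\alpha\Om_{2\,\alpha\mu}$. Therefore
\[
b_{2\mu}=\Phi_\mu B+\int\Big[\operatorname{sgn}(u_1-u_2)
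f_1^\alpha\Om_{2\,\alpha\mu}
+2G_{12}f_1^\alpha D_\alpha f_{2\mu}+G_{11}D^2f_{1\mu}\Big].
\]
By Eq.~(\ref{bianchi}) the last two terms equal
\[
D_\mu B+\int\big[2G_{12}f_1^\alpha\dot\Om_{2\,\alpha\mu}
+G_{11}(\dot J-2C)_{1\mu}\big].
\]
We integrate by parts with Eq.~(\ref{contact}), whose contact term cancels $C$.
Since $\operatorname{sgn}(u_1-u_2)-2\partial_2G_{12}=2u_1-1$,
\begin{equation}
b_{2\mu}=(D_\mu+\Phi_\mu)B
+\int(2u_1-1)\big[f_1^\alpha\Om_{2\,\alpha\mu}+J_{1\mu}\big].
\end{equation}
Equation (\ref{transl}) with $X=B$ gives
$\Tr(D_\mu+\Phi_\mu)B\simeq\Tr\bar\Phi_\mu B$. Together with $\tr J_\mu=0$ and
Eq.~(\ref{allorder}), this proves Eq.~(\ref{trans}). With $X=\bar\Phi^\mu B$ it
gives $\Tr\bar\Phi\cd(D+\Phi)B\simeq\Tr(\bar\Phi^2-\bar R)B$, so that
$\Tr\bar\Phi\cd b_2\simeq\Tr S$.

\subsection{The Scalar Term}

In this subsection $\Tr$ is understood, and $G=G_{12}$. Terms with a single field
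are traceless and drop out. We abbreviate
$[i;j,k]=f_i^\alpha(D_\alpha f_j^\mu)f_{k\mu}$.

At order $s^2$, the contraction of $V^{(1)}$ with $V^{(3)}$ has the integrand
\begin{multline*}
\tfrac23GG_{22}\,f_1^\mu\big(D^2f_\mu+D^\alpha D_\mu f_\alpha+D_\mu\rho\big)_2\\
+\tfrac23\big[(1-2u_2)G-2G_{22}\partial_2G\big]f_1\cd J_2 .
\end{multline*}
The first bracket equals $(\dot J+3D\rho-3C)_\mu$. Integrating $\dot J$ by parts
leaves $2G_{22}[G\,f_1\cd(D\rho-C)_2-(\partial_2G)f_1\cd J_2]$.

The two $\Om$ vertices of $V^{(2)}$ give
\[
\tfrac12(G\,\partial_1\partial_2G-\partial_1G\,\partial_2G)\,\Om_1\cd\Om_2
=\tfrac12G_{22}\,\delta(u_1-u_2)\,\Om_1\cd\Om_2 .
\]
Up to total derivatives such a local term is independent of $n$, so $\hat N$
annihilates it. For the same reason, and because
$\partial_1\partial_2G=\delta(u_1-u_2)-1$, the contribution $-\int\Om_1\cd\Om_2$
of $E_1E_2$ can be replaced by $\int G\,\dot\Om_1\cd\dot\Om_2$.

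We add the remaining contractions of $(V^{(1)})^4$, $(V^{(1)})^2V^{(2)}$ and
$(V^{(2)})^2$ and use $\tr_\gamma1=4$. This gives
$\hat N\tr_\gamma a_2\simeq\hat N(2B^2+\int I_2+\int I_3)$ with
\begin{align*}
I_2={}&2G^2\,D^\alpha f_1^\mu\,(D_\alpha f_\mu+D_\mu f_\alpha)_2
+G\,\dot\Om_1\cd\dot\Om_2\\
&+8G_{22}\big[G\,f_1\cd(D\rho-C)_2-(\partial_2G)f_1\cd J_2\big],\\
I_3={}&8G_{13}G_{23}\,[1;3,2]-8G_{13}(\partial_3G_{23})\,\Om_3(f_1,f_2).
\end{align*}

To remove the derivatives from $I_2$, apply Eq.~(\ref{transl}) in turn to
$f_1^\mu\rho_2$, to $f_{1\nu}\dot\Om_2^{\mu\nu}$ and to
$(D^\mu-\Theta^\mu)(f_1\cd f_2)$. The results are
\begin{align*}
f_1\cd D\rho_2&\simeq-r_1\rho_2,\\
\dot\Om_1\cd\dot\Om_2&\simeq-2K,\qquad
K=f_1\cd(\dot J-C)_2+\dot\Om_2(\Theta,f_1),\\
2D^\alpha f_1\cd D_\alpha f_2&\simeq r_\Theta\,f_1\cd f_2-2f_1\cd D^2f_2 ,
\end{align*}
where the last line holds under a weight symmetric in $u_1,u_2$. The field
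product in the first term of $I_2$ equals
$2D^\alpha f_1\cd D_\alpha f_2-\frac12\dot\Om_1\cd\dot\Om_2$. With
Eq.~(\ref{bianchi}) we obtain
\begin{multline*}
I_2\simeq2G^2r_\Theta f_1\cd f_2+4G(G-2G_{22})r_1\rho_2
+8G(G-G_{22})f_1\cd C_2\\
-2G(1-G)K-4G^2f_1\cd\dot J_2-8G_{22}(\partial_2G)f_1\cd J_2 .
\end{multline*}
Written out,
$\Tr\Om_2(\Theta,f_1)=\int_{u_2}^{u_1}dt\,
\tr f_1^\mu[f^\alpha(t),\Om_{2\,\alpha\mu}]$.
Hence $K=\partial_2[f_1\cd J_2+\Om_2(\Theta,f_1)]$. After an integration by parts
in $u_2$, the integral $\int I_2$ equals the last two lines of Eq.~(\ref{T}) plus
\begin{equation}\label{left}
8\int G(G-G_{22})\,f_1\cd C_2 .
\end{equation}

For $I_3$, Eqs.~(\ref{transl}) and (\ref{bianchi}) give
\[
[i;j,k]+[i;k,j]\simeq-r_i\,f_j\cd f_k,\qquad
[3;1,2]-[2;1,3]=\dot\Om_1(f_3,f_2).
\]
The weight $G_{13}G_{23}$ is symmetric in $u_1,u_2$. Under it these relations
combine to
\[
[1;3,2]\simeq\dot\Om_1(f_3,f_2)+\tfrac12r_3\,f_1\cd f_2-r_1\,f_2\cd f_3 .
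\]
The last two terms complete the first line of Eq.~(\ref{T}). We integrate the
first one by parts in $u_1$. After relabeling, its regular part is
$8G_{12}(\partial_3G_{23})\Om_3(f_1,f_2)$, which completes the second line. Its
contact terms at $u_1=u_3$ and $u_1=u_2$ are $8\int GG_{22}f_1\cd C_2$ and
$-8\int G^2f_1\cd C_2$, and they cancel Eq.~(\ref{left}). Thus
$\hat N\tr_\gamma a_2\simeq\hat NT$, which proves Eq.~(\ref{main}).

\subsection{Moments}

\subsubsection{Terms with Two Factors}

Up to total derivatives these terms depend only on $w=u_1-u_2$. Integrating their
kernels at fixed $w$ gives the weights in Table~\ref{tab}. For even $N$, a weight
$\bar w^j$ contributes $2\,j!/[N(N+1)\cdots(N+j-1)]$ times the operator with
$\nabla^{N-2}$ on its first factor to $\bar Q\slashed n\nabla^{N-1}Q$. Including
the factor $N$ for $T$, the coefficients add up to $\int_0^1dz\,z^{N-1}c(z)$.
This gives Eq.~(\ref{conv}).

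\begin{table}[h]
\centering
\caption{Weights on $-1<w<1$, with $\bar w=1-|w|$, and the resulting
kernels.}\label{tab}
\vspace{2mm}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccc|}\hline
Operator&$T$&$-2S$&$c(z)$\\\hline
$\rho_1\rho_2$&$\frac35\bar w^5-\bar w^4+\frac13\bar w^3$&
$\bar w^2-\frac23\bar w^3$&$8z\bar z(1-3z\bar z)$\\
$f_1\cd\dot J_2$&$-\frac15\bar w^5+\frac13\bar w^4-\frac13\bar w^3$&
$-\bar w^2+\frac23\bar w^3$&$-8z\bar z(1-z\bar z)$\\\hline
\end{tabular}
\end{table}

\subsubsection{The Asymmetry}

The reflection $u_i\to1-u_i$ reverses the color trace and multiplies each kernel
by $(-1)^{l-p}$. In an expansion about $u=\frac12$, the $N$th moment contains
$N-p$ derivatives. Each trace is therefore accompanied by $(-1)^{N+l}$ times its
reverse, and terms with two factors drop out for odd $N$. Terms with four factors
have $p=4$. For $N=3$ only symmetrized traces of three fields remain, and in
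these $\Theta$ vanishes. Let
\[
U=\operatorname{Str}\Om(\dot f,f),\qquad Z=\operatorname{Str}\rho\,f\cd f .
\]
The required integrals are
\begin{gather*}
\int G_{12}=\tfrac1{12},\qquad\int G_{11}=\int(2u_1-1)u_1=\tfrac16,\\
\int G_{13}G_{23}=\tfrac1{120},\qquad
\int(u_1-u_2)(G_{13}-G_{12})\,\partial_3G_{23}=-\tfrac1{360}.
\end{gather*}
They give $\Tr T\to\frac1{18}Z-\frac1{30}Z+\frac1{45}U$ and
$\Tr S\to\frac1{12}Z+\frac16U$. The degree-three part of $O$ is
$\frac12\bar Q\slashed n\nabla^2Q$, so
\begin{equation}\label{N3}
\bar Q\slashed n\nabla^2Q\simeq-\frac{8U+3Z}{240\pi^2m^2}.
\end{equation}
With $\operatorname{Str}t^at^bt^c=d^{abc}/4$ and Eq.~(\ref{pdf}), this is
Eq.~(\ref{asymm}).

\subsubsection{Transversity and $d_2$}

At degree two, the trace in Eq.~(\ref{trans}) is
$\frac16\tr(\rho f_\mu+\dot f^\alpha\Om_{\alpha\mu})\simeq\frac13\tr\rho f_\mu$,
by Eq.~(\ref{bianchi}). For a transverse vector $e$, Eq.~(\ref{eom}) then gives
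\begin{equation}\label{h2}
\bar Q\slashed n\slashed e\,\nabla Q\simeq\frac{\tr\rho\,e\cd f}{12\pi^2m}
=\frac{\alpha_s}{6\pi m}\sum_q\bar q\slashed n\,(e\cd f)\,q .
\end{equation}
The operator on the right is known to determine $d_2$ \cite{d2}. To fix the sign
and normalization, we use the Dirac equation in the form
$\bar q\{\slashed D,X\}q\simeq-2m_q\bar qXq$ with
$X=\slashed n\slashed e\nabla$:
\begin{equation}\label{d2op}
2m_q\,\bar q\slashed n\slashed e\nabla q+\bar q\slashed n(e\cd f)q\simeq
-\bar q\,\gamma^{\lambda\alpha\beta}n_\alpha e_\beta\{D_\lambda,\nabla\}q .
\end{equation}
Here $\gamma^{\lambda\alpha\beta}$ is the antisymmetrized product, and the
right-hand side is the axial operator of mixed symmetry that defines $d_2^q$.

For any flavor write
$\langle\bar q\slashed n\slashed e\nabla q\rangle
=\kappa\int_0^1dx\,x(h_1^q+h_1^{\bar q})$, where $\kappa$ is kinematic. The
matrix element of Eq.~(\ref{d2op}) is then $\kappa Md_2^q$ times a constant
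independent of the target. For a free quark, $M=m_q$, $f=0$, $g_2=0$ and
$h_1=g_1=\delta(1-x)$. Hence $d_2=2$ and the constant is one. Setting $m_q=0$ for
the nucleon and inserting this into Eq.~(\ref{h2}) proves Eq.~(\ref{d2rel}).

\subsection{Checks}

\subsubsection{The Momentum Fraction}

Let $Y=\tr f^\alpha f^\beta\Om_{\alpha\beta}$. At degree two,
\begin{align*}
\Tr T&\to-\tfrac4{15}Y-\tr\big(\tfrac1{30}\rho^2+\tfrac1{10}f\cd\dot J\big),\\
\Tr S&\to-\tfrac13Y-\tfrac16\tr\big(\rho^2-f\cd\dot J\big).
\end{align*}
The power correction to $\bar Q\slashed n\nabla Q$ is therefore
$[Y+\tr(2\rho^2-4f\cd\dot J)]/(120\pi^2m^2)$. This agrees with Eq.~(48) of
\cite{FPG} after contraction with $n^\mu n^\nu$, use of Eq.~(\ref{bianchi}) and
removal of total derivatives.

\subsubsection{A Ward Identity for the Asymmetry}

An abelian background suffices to fix the coefficients of $U$ and $Z$. There the
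identity $\int d^4y\,\bar Q[\slashed D,(n\cd y)\nabla^2]Q=0$ reads
\[
\int d^4y\,\bar Q\slashed n\nabla^2Q
=\int d^4y\,(n\cd y)\,f^\mu\,\bar Q\gamma_\mu(\nabla-\overleftarrow\nabla)Q .
\]
We insert Eq.~(48) of \cite{FPG} on the right, now keeping its total derivatives.
Integration by parts reduces the integrand to $-(48U+18Z)/(1440\pi^2m^2)$. This
confirms both coefficients of Eq.~(\ref{N3}) independently.

\subsubsection{Virtual Photons}

For a photon of virtuality $P^2>0$, the light-cone wave functions \cite{photon}
give the following densities of a fermion of unit charge:
\[
q_{T,L}(x)=\frac\alpha{2\pi}\int
\frac{dk_\perp^2}{(k_\perp^2+m^2+x\bar xP^2)^2}\times
\begin{cases}(x^2+\bar x^2)k_\perp^2+m^2&(T),\\4x^2\bar x^2P^2&(L).\end{cases}
\]
In units of $\alpha P^2/(\pi m^2)$, their terms linear in $P^2$ are
$-x\bar x(1-x\bar x)$ and $2x^2\bar x^2$. A transverse photon has $H_\rho=0$ and
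$H_J=8\pi\alpha P^2\delta(1-x)$, and a longitudinal one has
$H_\rho=H_J=-8\pi\alpha P^2\delta(1-x)$. Equation (\ref{conv}) reproduces both
densities for all $x$, including their normalization.

\subsubsection{Four-Gluon Terms}

Let the potential have a single transverse component $\beta(u)$, a matrix that
depends only on the light-front coordinate along the ray. The scalar part of
$\sum s^ka_k$ is then exactly
$\langle{\rm P}\exp\int du\,(\lambda\beta+s\beta^2)\rangle$, where $\lambda$ is
Gaussian with $\langle\lambda^2\rangle=-2s$. Let $\beta(0)=0$, and let $\beta$
jump by non-commuting matrices $\beta_j$ at $u=1-j/5$ for $j=1,\dots,4$. The
coefficient of $\tr\beta_1\beta_2\beta_4\beta_3$ in $\Tr\tr_\gamma a_2$ is then
$40/625$. In Eq.~(\ref{T}), the terms with no, one and two factors of $\rho$
contribute $80/625$, $-144/625$ and $104/625$, which add up to the same value.

\section{Acknowledgments}

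The treatment of intrinsic charm by a heavy quark expansion is due to
\cite{BCEGM,FPG}, and its extension to higher moments was proposed in \cite{PS}.
The use of light-ray operators in a background field follows Balitsky and Braun
\cite{BB}.

\end{document}
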